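# Quantum search on resistor networks: The hitting time from a single node

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum walks find a marked node quadratically faster than random walks when both start from the stationary distribution. We prove the corresponding statement for a single starting node, and for any initial distribution, on every known network with an unknown marked set. If the classical hitting time is at most $T$, a marked node is detected in $O(\sqrt{T(1+D)})$ steps and found with one further logarithm. Here $D$ is the relative entropy of the initial distribution with respect to the stationary one. The detection bound is optimal. The proof rests on an estimate of the two-point resistance of a network reweighted by its Green's function. We also sample the first marked node of the random walk with a nearly quadratic speedup, and obtain such a speedup on square grids whose conductances are unknown.

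## 1. Introduction

A basic task for a walker on a network is to reach one of a set of marked nodes. For a random walk its cost is the hitting time. Szegedy [1] showed that a quantum walk detects marked nodes in about the square root of this time, and later work [2, 3] showed that it can also find one. These results require a start in the stationary distribution.

For other starting points, Belovs [4] replaced the hitting time by the commute time, which is the product of a two-point resistance and the total conductance. The finding versions are in [5, 6]. The commute time can be far larger than the hitting time, and then this method may lose to the random walk. Apers and Piddock [7] recovered the square root of the hitting time on trees, up to logarithms, by repeatedly sampling electric flows. Apers, Roland and Zhang [8] improved that procedure and applied it to expanders. They list as open whether quantum walks can in general speed up the hitting time from a single node.

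The question has two settings. In the first, the network is known and only the marked set is hidden. This is the setting of spatial search [9] and of query algorithms built on walks [10], and we answer the question there for all networks. The search runs on the same graph with new conductances, computed from the Green's function without reference to the marked set. Section 2 bounds the resulting two-point resistance, Section 3 deduces the search algorithm, and Section 4 treats the first marked node visited. Sections 5 and 7 apply the results to lattices and show optimality.

In the second setting the conductances are hidden too, and the network is reached only through its quantum walk operator. For this setting Section 6 adds square grids to the trees of [7]. We make no claim about general hidden networks. The facts about quantum walks that we need are proved in Section 8.

Consider a connected network with $N\ge2$ nodes and conductances $c_{xy}=c_{yx}\ge0$. Put
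$$
c_x=\sum_y c_{xy},\qquad P_{xy}=\frac{c_{xy}}{c_x},\qquad \pi_x=\frac{c_x}{\sum_y c_y},\qquad q_{xy}=\pi_xP_{xy}=q_{yx}.
$$
The Laplacian $\mathbf L=1-P$ is symmetric for the inner product $\langle f,g\rangle=\sum_x\pi_xf_xg_x$. For an edge $e=\{x,y\}$ with $x\ne y$, oriented arbitrarily, write $\nabla f=f_x-f_y$ and $\bar f=(f_x+f_y)/2$. Then
$$
\mathcal E(f,g):=\langle \mathbf Lf,g\rangle=\sum_e q\,\nabla f\,\nabla g .
$$

Let $X_0,X_1,\dots$ be the random walk with initial distribution $\sigma$, and let $M$ be the marked set. Define
$$
\tau=\min\{t\ge0:X_t\in M\},\qquad H=\mathbb E\,\tau,\qquad D=\sum_x\sigma_x\log\frac{\sigma_x}{\pi_x}.
$$
The law of $X_\tau$ is the *arrival distribution*. For a start at the node $s$ we have $D=\log(1/\pi_s)$. Logarithms are natural unless a base is shown.

**The cost of a search:**

The quantum walker has a position register and any number of work registers. Its position starts in the state $\sum_x\sqrt{\sigma_x}\,|x\rangle$. Each of the following operations counts as one *step*.

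- A *move* exchanges the position $x$ with the content $y$ of a work register if $x$ and $y$ are neighbours, and does nothing otherwise.
- A *check* flips a work qubit if the present position is marked.

Unitaries and measurements that do not depend on $M$ and do not change the position are free. In particular, classical computation on the known network is not charged, and we do not bound gate counts.

A *restart* is a fresh preparation of the initial state or a controlled reflection about it. Restarts need not be counted when $\sigma$ is a single node. The reflection is then free, and the walker can measure its position and go home in no more moves than it has already made.

The difficulty lies in the moves. Grover search over a trajectory of length $T$, drawn in advance, uses only $O(\sqrt T)$ checks, but each of them requires a journey from the starting node.

## 2. The reweighted resistance: A theorem

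Fix $T\ge1$ and put $\epsilon=1/T$. Let $\lambda_i$ and $\psi_i$ be the eigenvalues and real orthonormal eigenfunctions of $\mathbf L$, and define
$$
\rho=(\mathbf L+\epsilon)^{-1}\frac{\sigma}{\pi}
=\sum_i\frac{\sum_y\sigma_y\psi_i(y)}{\lambda_i+\epsilon}\,\psi_i
=\sum_{t\ge0}\frac{P^t(\sigma/\pi)}{(1+\epsilon)^{t+1}} .\tag{1}
$$
The last form shows that $\rho>0$. It also shows that $\nu=\epsilon\pi\rho$ is the law of the walk at an independent geometric time of mean $T$.

Give each edge the new conductance $w=q\bar\rho$, and put
$$
W=2\sum_e w,\qquad F=\sum_e q\,\frac{(\nabla\rho)^2}{\bar\rho},\qquad a=\frac1{1+2F}.\tag{2}
$$
Join an extra node, the *root*, to every node $x$ by a conductance $a\sigma_x$. None of these data depends on $M$.

Short the nodes of $M$ together, and let $R$ be the resistance between the root and $M$. By Dirichlet's principle,
$$
\frac1R=\min_{V|_M=0}\Big\{a\sum_x\sigma_x(1-V_x)^2+\sum_e w\,(\nabla V)^2\Big\}.\tag{3}
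$$

*Theorem 1: We have $W\le T$ and $F\le\min(D,2T)$. If $M$ is nonempty and $H\le T$, then*
$$
R\le 2e^2(1+2F).\tag{4}
$$

Networks weighted by expected crossing numbers were studied by Benjamini, Gurel-Gurevich and Lyons [11], who proved that they are recurrent. Theorem 1 bounds the resistance from the other side. The use of entropy to control a walk is in the spirit of Mathieu's approach [12] to the Carne–Varopoulos inequality.

Proof.

By (1), every function $h$ satisfies
$$
\mathcal E(\rho,h)+\epsilon\langle\rho,h\rangle=\sum_x\sigma_xh_x.\tag{5}
$$
Taking $h=1$ gives $\langle\rho,1\rangle=T$, and hence $W\le T$. Since $|\nabla\rho|\le2\bar\rho$, we also have $F\le2W\le2T$.

The logarithmic mean of two positive numbers is at most their arithmetic mean. Therefore $(\nabla\rho)^2/\bar\rho\le\nabla\rho\,\nabla\log\rho$. Taking $h=\log(\epsilon\rho)=\log(\nu/\pi)$ in (5), we get
$$
F\le\sum_x\sigma_x\log\frac{\nu_x}{\pi_x}-\sum_x\nu_x\log\frac{\nu_x}{\pi_x}.\tag{6}
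$$
The right side equals $D-\sum\sigma\log(\sigma/\nu)-\sum\nu\log(\nu/\pi)$. Relative entropies are nonnegative, so $F\le D$.

We now bring in the marked set. Let $v$ vanish on $M$ and satisfy $(\mathbf L+\epsilon)v=\sigma/\pi$ off $M$. It is given by the last series in (1), with $P$ and $\sigma/\pi$ restricted to unmarked nodes. Thus $0\le v\le\rho$, and
$$
\mathcal E(v,h)+\epsilon\langle v,h\rangle=\sum_x\sigma_xh_x\qquad\text{whenever }h|_M=0.\tag{7}
$$
The same series and reversibility give
$$
\epsilon\langle v,1\rangle=\sum_{t\ge0}\frac{\epsilon\,\mathbb P(\tau>t)}{(1+\epsilon)^{t+1}}=1-p,\qquad p=\mathbb E\,(1+\epsilon)^{-\tau}.\tag{8}
$$
By Jensen's inequality, $p\ge(1+\epsilon)^{-H}\ge1/e$.

Next we estimate
$$
J=\sum_e q\,\frac{(\nabla v)^2}{\bar\rho},
$$
which is the energy that the current $q\nabla v$ dissipates in the new network. Put $g=v/\rho$. This function takes values in $[0,1]$ and vanishes on $M$. On every edge,
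$$
\nabla v=\bar\rho\,\nabla g+\bar g\,\nabla\rho,\qquad \nabla(g^2/2)=\bar g\,\nabla g.\tag{9}
$$
Subtract (5) with $h=g^2/2$ from (7) with $h=g$. The terms containing $\nabla\rho$ cancel, and we obtain
$$
\sum_e q\,\bar\rho\,(\nabla g)^2=\sum_x\sigma_x\Big(g_x-\frac{g_x^2}2\Big)-\frac\epsilon2\langle\rho,g^2\rangle\le\frac12 .
$$
The first identity in (9), together with $\bar g\le1$, now yields
$$
J\le2\sum_e q\,\bar\rho\,(\nabla g)^2+2F\le1+2F=\frac1a.\tag{10}
$$

Finally, let $V$ be the minimizer in (3), so that $0\le V\le1$. By (7) and (8),
$$
\sum_x\sigma_xV_x\le\mathcal E(v,V)+1-p .
$$
Rearranging and applying the Cauchy–Schwarz inequality gives
$$
p\le\sum_x\sigma_x(1-V_x)+\sum_e q\,\nabla v\,\nabla V\le\Big(\frac1a+J\Big)^{1/2}R^{-1/2}.
$$
Hence $R\le2/(ap^2)\le2e^2/a$, which is (4). QED

We record a consequence for later use. Suppose that the walk starts at a node $s$ whose graph distance from $M$ is at least $r\ge1$. Take $T=H$, and insert $V=\max(0,1-\operatorname{dist}(s,\cdot)/r)$ in (3). This gives $1/R\le H/(2r^2)$, so by (4)
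$$
H\ge\frac{r^2}{e^2\,\big(1+2\log(1/\pi_s)\big)}.\tag{11}
$$

## 3. Search from an arbitrary initial distribution

*Theorem 2: Let the network, the distribution $\sigma$ and a number $T\ge1$ be given. Suppose that the unknown set $M$ is empty or satisfies $H\le T$. Each of the following tasks can be done with success probability at least $2/3$.*

*(i) Decide whether $M$ is empty, in $O\big(\sqrt{T(1+F)}\big)$ steps and $O(1)$ restarts.*

*(ii) Find a marked node if there is one, in $O\big(\sqrt{T(1+F)}\,\log 2T\big)$ steps and $O(\sqrt{\log2T})$ restarts.*

*Here $F\le\min(D,2T)$, and all implied constants are absolute.*

Proof.

Apply the Proposition of Section 8 to the reweighted network, with every node active. If $M$ is nonempty, Theorem 1 gives $aR\le2e^2<15$, as the Proposition requires. Its size parameter is
$$
C=1+W/a\le1+T(1+2F).
$$
Since $F\le2T$, we have $\log2C=O(\log2T)$. QED

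The weights need not be known exactly. By Rayleigh's monotonicity law, the proof works with any upper bounds for the conductances $w$, their total replacing $W$. It also works with any upper bound for $F$ in the definition of $a$.

**Example 1**: If $\sigma=\pi$, then $\rho\equiv T$ and $F=0$. The new conductances are proportional to the old ones, and part (i) is the bound of Szegedy [1].

**Example 2**: Consider an unweighted graph with $m$ edges and a start at any single node. Then $D\le\log2m$. A marked node is detected in $O(\sqrt{T\log2m})$ steps and found in $O(\sqrt{T\log 2m}\,\log2T)$ steps, however large the commute time may be.

## 4. The first marked node

Theorem 2 does not control which marked node is returned. At the price of further logarithms, we can return the one at which the random walk arrives. No bound on the hitting time has to be supplied. Write $\pi_*=\min_x\pi_x$.

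*Theorem 3: Let the network, a node $s$ and a number $0<\delta\le1/4$ be given, and let the unknown set $M$ be nonempty. There is a quantum algorithm, coupled to the random walk from $s$, with the following property. With probability at least $1-\delta$, it returns $(\tau,X_\tau)$ after*
$$
O\Big(\sqrt{m\Lambda}\;\log m\;\log\frac{\log m}{\delta}\Big)\ \text{steps},\qquad m=\tau+2,\quad\Lambda=\log\frac m{\delta\pi_*}.\tag{12}
$$
*In particular, its output is within total variation distance $\delta$ of the arrival distribution.*

By Markov's inequality, $\tau\le10H$ with probability at least $0.9$, so (12) is $\sqrt H$ up to logarithms. The proof searches a tree, as in Montanaro [13]. The tree comes from a recursive subdivision, in the manner of Aaronson and Ambainis [9].

Proof.

The algorithm draws the trajectory $X_0=s,X_1,\dots$ classically, as far as it is needed. This takes no steps, since the trajectory does not depend on $M$.

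Write each integer $t\ge1$ as $2^j$ times an odd number, and call $j$ its level. Put
$$
t^-=t-2^j,\qquad \ell_t=\max\big(1,\operatorname{dist}(X_{t^-},X_t)\big).
$$
The Carne–Varopoulos inequality [14] states that, for every reversible chain and every $n\ge1$,
$$
P^n(x,y)\le2\sqrt{\pi_y/\pi_x}\;e^{-\operatorname{dist}(x,y)^2/2n}.
$$
We have $\sum_y\sqrt{\pi_y}\le\sqrt N\le\pi_*^{-1/2}$. The walk therefore covers a distance of at least $r$ in $n$ steps with probability at most $(2/\pi_*)e^{-r^2/2n}$. A union bound over $t$ shows that, except with probability $\delta\sum_t1/(4t^2)<\delta/2$,
$$
\ell_t^2\le2^{j+1}\log\frac{8t^2}{\delta\pi_*}\qquad\text{for all }t\ge1.\tag{13}
$$

A *block* is a set of times $B=[b,b+2^i)$ with $b$ a multiple of $2^i$. We describe a test, started at $X_b$, of whether some $X_t$ with $t\in B$ is marked.

Take one active vertex for each $t\in B$, located at $X_t$. For $t\ne b$ the time $t^-$ also lies in $B$. Join the two vertices by a chain of $\ell_t$ resistors, each of conductance $\ell_t$, laid along a shortest path. The inner vertices of these chains are inactive. Each chain has resistance $1$, and each $t\in B$ is joined to $b$ by at most $i$ chains.

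Attach the root to $b$ with conductance $a=1/(i+1)$. If some $X_t$ with $t\in B$ is marked, then $R\le2i+1$, so $aR\le2$. The Proposition of Section 8 therefore applies.

To estimate the cost, suppose that (13) holds and that $B\subset[0,2^k)$. Put $\Lambda_k=\log\big(8\cdot4^k/(\delta\pi_*)\big)$. For each $j<i$, the set $B\setminus\{b\}$ contains $2^{i-1-j}$ times of level $j$. Thus
$$
W=2\sum_{t\in B\setminus\{b\}}\ell_t^2\le2i\,2^i\Lambda_k .
$$
The test, including the return to $X_b$, takes
$$
O\big((i+1)\sqrt{2^i\Lambda_k}\big)\ \text{steps}.\tag{14}
$$

The algorithm proceeds in stages $k=1,2,\dots$. In stage $k$ it tests the block $[0,2^k)$, and passes to the next stage if the answer is negative. After a positive answer it bisects as follows.

1. Test the left half of the current block $[b,b+2^i)$.
2. If the answer is positive, continue in the left half.
3. Otherwise walk to $X_t$ with $t=b+2^{i-1}$, and continue in the right half. Since $t^-=b$, this takes at most $\ell_t$ moves.

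When a single time $t$ remains, the algorithm returns $(t,X_t)$.

Stage $k$ contains at most $k+1$ tests. By $O(\log(2k/\delta))$ repetitions and a majority vote, each of them errs with probability at most $\delta/(8k^3)$. The probability that any test errs is less than $\delta/2$.

If no test errs, the algorithm returns $(\tau,X_\tau)$ in the first stage with $2^k>\tau$. In that stage $2^k\le2m$ and $\Lambda_k=O(\Lambda)$. Both over the stages and within the bisection, the costs (14) are dominated by geometric series. Their sum, with the repetitions, is (12). QED

## 5. One-dimensional lattice

Two chains show how $F$ behaves and that the entropy factor is necessary.

**Periodic boundary conditions**:

Consider a ring of $N\ge3$ equal resistors, with the walk started at node $0$. Define $\lambda>0$ by $\cosh\lambda=1+\epsilon$. The eigenfunction sum (1) is evaluated by a lattice sum identity of Wu [15]:
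$$
\rho_x=\sum_{k=0}^{N-1}\frac{\cos(2\pi kx/N)}{\cosh\lambda-\cos(2\pi k/N)}
=\frac{N\cosh\big((N/2-x)\lambda\big)}{\sinh\lambda\,\sinh(N\lambda/2)},\qquad0\le x<N.
$$
Neighbouring values differ by a factor of at most $e^\lambda$. Hence
$$
(\nabla\rho)^2/\bar\rho^{\,2}\le4\tanh^2(\lambda/2)\le2\epsilon,
$$
and $F\le\epsilon W\le1$. Detection takes $O(\sqrt T)$ steps, although $D=\log N$.

**Free boundaries with a drift**:

Take nodes $0,1,\dots,L$ with $L$ even, and fix $1\le\kappa\le L$. Put $\gamma=\kappa/L$, and give the edge $\{i,i+1\}$ the conductance $e^{\gamma i}$. The marked set is either empty or $\{L\}$.

The mean time to pass from $i$ to $i+1$ is
$$
e^{-\gamma i}\sum_{x\le i}c_x\le1+\frac2{e^\gamma-1}\le\frac3\gamma .
$$
For any initial distribution we may therefore take $T=3L^2/\kappa$.

Let $\sigma$ be $\pi$ conditioned on $\{0,\dots,L/2\}$. Then $D\le\log(1+e^{\kappa/2})$, so $1+D\le3\kappa$. No amplitude reaches node $L$ in fewer than $L/2$ moves, whatever restarts are made. Until then, the two choices of $M$ give the same state. Every algorithm thus needs at least
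$$
\frac L2=\frac16\sqrt{T\cdot3\kappa}\ \ge\ \frac16\sqrt{T(1+D)}
$$
steps.

Up to constant factors, the pair $(T,3\kappa)$ takes all values with $1\le3\kappa\le T$. So part (i) of Theorem 2 is optimal in terms of the hitting time and the entropy, and part (ii) is optimal up to its logarithm.

If $\kappa\ge\log2L$, the same conclusion holds for a start at the single node $0$, because then $D\le\kappa+\log2L\le2\kappa$.

## 6. Two-dimensional network: Unknown conductances

We turn to the second setting of the Introduction. Consider an $n\times n$ grid with free boundaries, $n\ge2$, whose conductances are unknown numbers in $[1,\mu]$. The marked set is arbitrary but nonempty. Constants in this section depend only on $\mu$.

Let $G$ be the inverse of the Kirchhoff matrix $(c_x\delta_{xy}-c_{xy})$ restricted to unmarked nodes, extended by zero to $M$. Then $R_x=G_{xx}$ is the resistance between $x$ and $M$.

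The *electric flow sampling process* of [7] moves from $x$ as follows. It chooses an edge with probability proportional to the power dissipated in it by the unit current from $x$ to $M$. It then jumps to a uniformly random endpoint of that edge. The mean number $E_s$ of jumps needed to reach $M$ from $s$ is the *electric hitting time*.

We use two results of [7].

- By Lemma 1 of that paper, the transition matrix $Q$ on unmarked nodes satisfies, for every function $\varphi$,
$$
\big((1-Q)G\varphi\big)_x=\frac1{2R_x}\sum_yG_{xy}^2\,\varphi_y.\tag{15}
$$
- Given bounds $T\ge H$ and $E\ge E_s$, the arrival distribution can be sampled to accuracy $\delta$ with $\tilde O(\sqrt T\,E^{3/2}/\delta^2)$ steps of the quantum walk. The tilde hides logarithmic factors.

The exponent $3/2$ is improved in [8].

*Theorem 4: For all conductances in $[1,\mu]$, all nonempty $M$ and all starting nodes $s$,*
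$$
E_s=O(\log^6n).
$$
*Consequently, given $T\ge H$, the arrival distribution can be sampled to accuracy $\delta$ with $\tilde O(\sqrt T/\delta^2)$ quantum walk steps, the tilde now including powers of $\log n$.*

Proof.

We first need a resistance bound for a rectangle of unit resistors with $A\times B$ nodes, where $A,B\le n$ and $1/2\le A/B\le2$. The resistance between two nodes is $\sum|\psi(x)-\psi(y)|^2/\lambda$, summed over the nonzero eigenvalues of the Kirchhoff matrix [15]. These are
$$
\lambda_{kl}=2\Big(1-\cos\frac{k\pi}A\Big)+2\Big(1-\cos\frac{l\pi}B\Big)\ge\frac{4(k^2+l^2)}{\max(A,B)^2},
$$
and the normalized eigenfunctions are bounded by $2/\sqrt{AB}$. The resistance is therefore at most
$$
8\sum_{\substack{0\le k,l<n\\(k,l)\ne(0,0)}}\frac1{k^2+l^2}=O(\log n).\tag{16}
$$
In particular, $R_x=O(\log n)$ for every $x$.

Let $d_y$ be the distance from $y$ to $M$ in the maximum norm. Put $\varphi_y=d_y^{-2}$ on unmarked nodes, and $u=G\varphi$. We bound $u$ from above and $(1-Q)u$ from below.

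*1. Upper bound for $u$.*

Let $f$ vanish on $M$, and let $y$ be unmarked. The nodes within distance $d_y$ of $y$ form a rectangle $B_y$ that meets $M$. Its sides have between $d_y+1$ and $2d_y+1$ nodes. By (16) and Dirichlet's principle,
$$
f_y^2\le O(\log n)\sum_{e\subset B_y}(\nabla f)^2 .
$$
If an edge with endpoint $z$ lies in $B_y$, then $d_y\ge\max(1,|y-z|_\infty)$. The sum of $d_y^{-2}$ over all such $y$ is thus $O(\log n)$. This proves
$$
\sum_y\varphi_yf_y^2\le O(\log^2n)\sum_e c\,(\nabla f)^2.\tag{17}
$$

Apply (17) to $f=\sqrt{v+\eta}-\sqrt\eta$, where $v=G_{s\,\cdot}$ and $\eta=n^{-2}$. For positive $\alpha,\beta$ we have $(\sqrt\alpha-\sqrt\beta)^2\le\frac14(\alpha-\beta)\log(\alpha/\beta)$. Therefore
$$
\sum_ec\,(\nabla f)^2\le\frac14\sum_ec\,\nabla v\,\nabla\log\Big(1+\frac v\eta\Big)=\frac14\log\Big(1+\frac{R_s}\eta\Big)=O(\log n).
$$
Since $v\le2f^2+\eta$ and $\eta\sum_y\varphi_y\le1$, we conclude that
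$$
u_s=\sum_yv_y\varphi_y=O(\log^3n).\tag{18}
$$

*2. Lower bound for $(1-Q)u$.*

Let $x$ be unmarked and put $r=d_x$. Let $B$ be the set of nodes within distance $r-1$ of $x$ in the maximum norm. It contains no marked node, it has at most $4r^2$ nodes, and $d_y\le2r$ on it.

The mean time for the walk from $x$ to leave $B$ is at most $\sum_{y\in B}G_{xy}c_y$, and $c_y\le4\mu$. By (11), applied with the complement of $B$ as the marked set, this time is $\Omega(r^2/\log n)$. The Cauchy–Schwarz inequality gives
$$
\sum_yG_{xy}^2\varphi_y\ge\frac1{16r^4}\Big(\sum_{y\in B}G_{xy}\Big)^2=\Omega(\log^{-2}n).
$$
By (15) and (16), it follows that $(1-Q)u\ge\theta$ on all unmarked nodes, with $\theta=\Omega(\log^{-3}n)$.

Since $u\ge0$, we have for every $k$
$$
\theta\sum_{t<k}(Q^t1)_s\le u_s-(Q^ku)_s\le u_s .
$$
Letting $k\to\infty$ and using (18), we obtain $E_s\le u_s/\theta=O(\log^6n)$. QED

## 7. Higher-dimensional lattices

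We return to known networks. On the periodic lattice $(\mathbb Z/n\mathbb Z)^d$ with equal resistors and a start at the origin, (1) reads
$$
\rho_x=\sum_{k\in(\mathbb Z/n\mathbb Z)^d}\frac{\cos(2\pi k\cdot x/n)}{\epsilon+1-d^{-1}\sum_{i=1}^d\cos(2\pi k_i/n)} .
$$
Since $\pi$ is uniform, (6) bounds $F$ by the Shannon entropy of $\nu$. A geometric time of mean $T$ has entropy at most $1+\log(T+1)$, and after $t$ steps the walk lies in a set of at most $(2t+1)^d$ nodes. By concavity of the logarithm,
$$
F\le1+\log(T+1)+d\log(2T+1).
$$
Detection therefore takes $O(\sqrt{dT\log2T})$ steps, for every marked set with $H\le T$ and independently of $n$.

**Example 3**: Fix $d\ge5$ and take $n=2r$. Suppose that the marked set happens to consist of the nodes having some coordinate equal to $r$. Then $r^2\le H\le dr^2$, while the commute time is at least $(2r)^d$. The commute time bounds [4, 5, 6] are thus worse than the classical hitting time.

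The bound $\tilde O(\sqrt{E_sH})$ of [8] gives no speedup here either. By [7], the quantities $R_x^{-1}\sum_yG_{xy}^2c_y$, summed along the flow sampling process, have expectation $2H$. They are bounded by a constant, because $R_x\ge1/(2d)$ and the Green's function of $\mathbb Z^d$ is square summable for $d\ge5$. Hence $E_s=\Omega(r^2)$.

Theorem 2 finds a marked node in $O(r\log^{3/2}r)$ steps. It does so equally for every larger marked set.

## 8. A quantum walk identity

It remains to convert a resistance bound into an algorithm. The conversion comes from a single identity relating the quantum walk to an electric potential.

We say that a finite network is *laid over* the original one if each of its vertices is located at a node, and adjacent vertices have equal or adjacent locations. Some of its vertices are declared *active*. The *targets* are the active vertices located at marked nodes, and their set is denoted by $M'$.

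Let this network be connected, with conductances $w_{zz'}$, and let $W=2\sum_ew$. Attach a root by conductances $a\sigma_z$, where $\sigma$ is the initial distribution of the walker, now viewed on the vertices. Define $R$ by (3) with $M'$ in place of $M$, and put $C=1+W/a$.

*Proposition: Suppose that $M'$ is empty or $aR\le15$. With success probability at least $2/3$, one can*

*(i) decide whether $M'$ is empty in $O(\sqrt C)$ steps and $O(1)$ restarts;*

*(ii) find a target, if there is one, in $O(\sqrt C\log2C)$ steps and $O(\sqrt{\log2C})$ restarts.*

Remarks:

1. Part (i) is essentially the theorem of Belovs [4].

2. Part (ii) attaches resistors of adjustable size to the targets, an idea used by Jarret and Wan [16] and by Piddock [6]. We include a proof because we need the statement in exactly this form.

Proof of the proposition:

Use the orthonormal basis consisting of $|z,z'\rangle$ for ordered pairs of adjacent vertices, together with $|z,\mathrm{in}\rangle$ and $|z,\mathrm{out}\rangle$. In each of these states the walker stands at the location of $z$. The initial state is
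$$
\Psi=\sum_z\sqrt{\sigma_z}\,|z,\mathrm{in}\rangle .
$$

Put $w_z=a\sigma_z+\sum_{z'}w_{zz'}$, so that $\sum_zw_z=aC$. For a parameter $0<\alpha\le1$, let $\kappa_z=\alpha w_z$ on $M'$ and $\kappa_z=0$ elsewhere. Define
$$
\phi_z=\sqrt{a\sigma_z}\,|z,\mathrm{in}\rangle+\sum_{z'}\sqrt{w_{zz'}}\,|z,z'\rangle+\sqrt{\kappa_z}\,|z,\mathrm{out}\rangle .
$$
Let $\Pi$ be the projection onto the span of the $\phi_z$. Let $S$ exchange $|z,z'\rangle$ with $|z',z\rangle$, and multiply the "in" and "out" states by $-1$. The walk operator is
$$
U=S(2\Pi-1).
$$
The reflection $2\Pi-1$ costs two checks, one to compute the mark and one to erase it. The operator $S$ costs one move. The same holds for their controlled versions.

Consider
$$
\Gamma_\alpha=\min_V\Big\{a\sum_z\sigma_z(1-V_z)^2+\frac12\sum_ew\,(\nabla V)^2+\sum_z\kappa_zV_z^2\Big\}.\tag{19}
$$
The minimizer $V$ takes values in $[0,1]$. Put $\Phi=\sum_zV_z\phi_z$, so that $U\Phi=S\Phi$ and $\|\Phi\|^2\le2aC$.

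Define $f_\alpha=\sqrt a\,\Psi-\frac12(\Phi-S\Phi)$. Its components on $|z,\mathrm{in}\rangle$, $|z,z'\rangle$ and $|z,\mathrm{out}\rangle$ are, respectively,
$$
\sqrt{a\sigma_z}\,(1-V_z),\qquad-\tfrac12\sqrt{w_{zz'}}\,(V_z-V_{z'}),\qquad-\sqrt{\kappa_z}\,V_z .
$$
Thus $Sf_\alpha=-f_\alpha$ and $\|f_\alpha\|^2=\Gamma_\alpha$. The stationarity condition for (19) says precisely that $f_\alpha$ is orthogonal to every $\phi_z$. Hence $Uf_\alpha=f_\alpha$.

Writing $A_t=t^{-1}\sum_{j=0}^{t-1}U^j$ and telescoping, we arrive at the identity
$$
A_t\Psi=\frac{f_\alpha}{\sqrt a}+\frac{\Phi-U^t\Phi}{2t\sqrt a}.\tag{20}
$$
Its last term has norm at most $\sqrt{2C}/t$.

Suppose that $M'$ is nonempty. Take the minimizer for $\alpha=1$, set it to zero on $M'$, and insert the result in (3). Apply $(x+y)^2\le2x^2+2y^2$ to each term that has changed. This gives $1/R\le4\Gamma_1$, and so
$$
\Gamma_1\ge a/60.\tag{21}
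$$

*1. Proof of (i):*

Take $\alpha=1$ and $t=\lceil4\sqrt{120C}\,\rceil$. Prepare a uniform superposition of $j=0,\dots,t-1$, apply $U^j$, and test whether the register $j$ is still in the uniform superposition. The test succeeds with probability $\|A_t\Psi\|^2$.

If $M'$ is empty, then $V\equiv1$ and $f_1=0$, so by (20) this probability is at most $1/960$. Otherwise (20) and (21) show that it is at least $9/960$. A constant number of repetitions separates the two cases. QED

*2. Proof of (ii):*

Let $\Pi_{\rm out}$ be the projection onto the "out" states. Using the minimizer for $\alpha$ as a trial function for $2\alpha$, we find
$$
\Gamma_{2\alpha}\le\Gamma_\alpha+\|\Pi_{\rm out}f_\alpha\|^2 .
$$
The trial function $V\equiv1$ gives $\Gamma_\alpha\le\alpha aC$. With $K=\lceil\log_2(120C)\rceil$, these bounds and (21) yield
$$
\sum_{k=1}^K\|\Pi_{\rm out}f_{2^{-k}}\|^2\ge\Gamma_1-\Gamma_{2^{-K}}\ge\frac a{120}.
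$$

Take $t=\lceil2\sqrt{240CK}\,\rceil$, and let $\alpha=2^{-k}$ with $k$ uniform in $\{1,\dots,K\}$. By (20) and the triangle inequality, the root mean square of $\|\Pi_{\rm out}A_t\Psi\|$ over $k$ is at least $1/(2\sqrt{120K})$. By convexity,
$$
\|\Pi_{\rm out}A_t\Psi\|^2\le\frac1t\sum_{j<t}\|\Pi_{\rm out}U^j\Psi\|^2 .
$$
Choosing $k$ and $j$ uniformly and applying $U^j$ therefore produces an "out" state with probability at least $1/(480K)$. Such a state can occur only at a target.

Amplitude amplification [17] turns a procedure whose success probability is at least $p_0$ into one with success probability at least $2/3$. It uses the procedure, its inverse and the reflection about the initial state $O(p_0^{-1/2})$ times. Here this amounts to $O(\sqrt K)$ restarts and $O(t\sqrt K)=O(\sqrt C\log2C)$ steps. QED
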